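\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that Ricci limit flows are weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi and Haslhofer that noncollapsed limits of Ricci flows are weak solutions in the sense of Haslhofer-Naber. The main point is that Brownian motion never meets the singular set. We deduce this from Kolmogorov's continuity argument and a union bound, using nothing about the size of the singular set except its Hausdorff dimension. The gradient estimate on path space then comes down to the fact that a bounded local martingale is a martingale.
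\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Ricci flow equation
\begin{equation}
\partial_t g_t=-2\mathrm{Rc}(g_t)
\end{equation}
on closed $n$-manifolds, $n\geq 2$, can degenerate, and one would like to know in which sense their limits still solve the equation.

\bigskip

The limits themselves were constructed by Bamler \cite{BamE,BamC,BamS}. They are metric flows $\cX$, made up of metric spaces $(\cX_t,d_t)$ and of conjugate heat kernel measures $\nu_{x;s}$ linking different times. If the Nash entropy stays bounded along the sequence, then $\cX$ consists of a smooth Ricci flow space-time $\cR$ and a singular set $\cS$ of parabolic dimension at most $n-2$.

\bigskip

A notion of weak solution comes from Haslhofer-Naber \cite{HN}. They characterized smooth Ricci flows by the estimate
\begin{equation}\label{eq_grad}
|\nabla_x\EE_x[F]|\leq \EE_x\big[|\nabla^\parallel F|\big]
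\end{equation}
for cylinder functions $F$ on path space, and proposed its validity at almost every point as a definition for singular spaces. Here $\EE_x$ is the expectation for Brownian motion from $x$, and $\nabla^\parallel$ is the gradient defined by stochastic parallel transport.

\bigskip

Choi and Haslhofer \cite[Theorem 1.1]{CH} proved that Bamler's limits satisfy this definition. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Ricci limit flows are weak solutions]\label{thm_main}
Let $\cX$ be a noncollapsed Ricci limit flow. For every $x\in\cR$ and every cylinder function $F$ we have
\begin{equation}\label{eq_formula}
\nabla_x\EE_x[F]=\EE_x\big[\nabla^\parallel F\big].
\end{equation}
Hence \eqref{eq_grad} holds, and $\cX$ is a weak solution in the sense of Haslhofer-Naber.
\end{theorem}

Parallel transport only makes sense in $\cR$, so the difficulty is to keep Brownian motion away from $\cS$. We do this for all starting points, regular or not.

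\begin{theorem}[avoidance of the singular set]\label{thm_avoid}
Brownian motion starting at any point of a noncollapsed Ricci limit flow has a continuous version, and almost surely $X_\tau\in\cR$ for all $\tau>0$.
\end{theorem}

In \cite{CH} this is derived, for regular starting points, from a hitting estimate for the set where the curvature scale is at most $\eps$. That estimate is proved by bounding an averaged capacity integral from above and below, and it relies on Bamler's quantitative stratification. An occupancy time estimate and cutoff functions near $\cS$ are then used to obtain \eqref{eq_formula}.

We need none of these tools. Brownian paths are H\"older continuous of every order below $1/2$, for a distance that compares points in different time-slices. So a path that visits a parabolic ball of radius $r$ must, at one \emph{deterministic} time, lie in a fixed set of diameter $O(r^{1-1/n})$. By the upper heat kernel bound this has probability $O(r^{n-1})$. Since $\cS$ can be covered by balls with $\sum r_j^{n-1}$ arbitrarily small, Theorem \ref{thm_avoid} (avoidance of the singular set) follows. After that, the parallel transported gradient of a heat flow is a bounded local martingale, and taking expectations gives \eqref{eq_formula}. The argument is qualitative, and we do not reprove the hitting estimate of \cite{CH}.

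\bigskip

The individual techniques are classical. Proving that small sets are polar by covering them goes back to Kakutani \cite{Kak}; see Taylor-Watson \cite{TW} for the heat equation. The H\"older estimate is Kolmogorov's chaining argument \cite[Theorem I.2.1]{RY}, adapted to a state space that changes with time. Brownian motion on a fixed space with time-dependent metric and measure was constructed in \cite{Kop}. The local martingale method for gradient formulas is due to Thalmaier \cite{Tha}, and the martingale for Ricci flow appears in \cite{ACT,HN}. The construction of parallel transport and the induction on the number of times follow \cite{HN,CH}. Finally, Theorem \ref{thm_avoid} has an analytic counterpart, the uniqueness of bounded solutions of the heat equation on $\cR$; see \cite[Theorem 2.4(d)]{BamS} and \cite[Lemma 5.22]{FL}. We do not use those results.

\bigskip

Section \ref{sec_avoid} contains the proof of Theorem \ref{thm_avoid} (avoidance of the singular set), and Section \ref{sec_weak} that of Theorem \ref{thm_main} (Ricci limit flows are weak solutions).

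\section{Brownian motion avoids the singular set}\label{sec_avoid}

\subsection{Notation and preliminaries}

Let $(M_i,(g_{i,t})_{t\in(-T_i,0]},p_i)$ be pointed Ricci flows on closed $n$-manifolds, whose Nash entropies satisfy $\cN_{(p_i,0)}(\tau_0)\geq -Y_0$ for some fixed $\tau_0>0$ and $Y_0<\infty$. A \emph{noncollapsed Ricci limit flow} is an $\mathbb{F}$-limit $\cX$ of such a sequence, taken to be future continuous and of full support as in \cite[Section 2.1]{BamS}. It has a time function $\ft:\cX\to(-T_\infty,0]$, complete separable time-slices $(\cX_t,d_t)$, and probability measures $\nu_{x;s}$ on $\cX_s$ for $s\leq\ft(x)$. These satisfy $\nu_{x;\ft(x)}=\delta_x$ and $\nu_{x;s}=\int\nu_{y;s}\,d\nu_{x;s'}(y)$ for $s\leq s'\leq \ft(x)$. The \emph{heat flow} of a bounded function $f$ on $\cX_s$ is $v(y)=\int f\,d\nu_{y;s}$, where $\ft(y)\geq s$.

The parabolic ball $P^*(q;r)$ consists of the points $y$ with
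\[
|\ft(y)-\ft(q)|\leq r^2\qquad\text{and}\qquad d_{W_1}(\nu_{q;\ft(q)-r^2},\nu_{y;\ft(q)-r^2})<r,
\]
where $d_{W_1}$ is the $1$-Wasserstein distance. A set is open in the \emph{natural topology} if it contains such a ball around each of its points. We use the following facts from Bamler's theory.

\begin{enumerate}
\item[(B1)] \emph{Contraction and concentration} \cite[Section 3 and Theorem 7.4]{BamC}. The heat flow of an $L$-Lipschitz function is $L$-Lipschitz on each later slice. The function $s\mapsto d_{W_1}(\nu_{y;s},\nu_{z;s})$ is nondecreasing, and $\iint d_s^2\,d\nu_{y;s}\,d\nu_{y;s}\leq C(n)(\ft(y)-s)$.
\smallskip

\item[(B2)] \emph{Regular part} \cite[Theorem 9.12]{BamC}. We have $\cX_{<0}=\cR\sqcup\cS$, where $\cR$ is open and is a Ricci flow space-time $(\cR,\ft,\partial_\ft,g)$. Its manifold topology is the natural one, and on $\cR_t$ the distance $d_t$ agrees locally with that of $g_t$. After their initial time, bounded heat flows are smooth on $\cR$ and solve $\Box v=0$, where $\Box=\partial_\ft-\Delta$. On $\cR_s$, $s<\ft(x)$, we have $d\nu_{x;s}=K(x;\cdot)\,d\mathrm{Vol}_{g_s}$, where $K$ is continuous and $K(x;\cdot)$ is a smooth solution of the conjugate heat equation.
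\smallskip

\item[(B3)] \emph{Dimension of the singular set} \cite[Theorem 2.8]{BamS}. The $*$-Hausdorff dimension of $\cS$, in the sense of \cite[Definition 3.41]{BamC}, is at most $n-2$. We only use that $\cS$ has countable covers by balls $P^*(q_j;r_j)$ with $\sum_j r_j^{n-1}$ arbitrarily small.
\smallskip

\item[(B4)] \emph{Approximation} \cite[Definition 6.18 and Theorem 6.45]{BamC}. For each $x\in\cX$ there are, along a subsequence, points $x_i\in M_i\times(-T_i,0]$ with $\ft(x_i)\to\ft(x)$ and the following property. For almost every $s<\ft(x)$, the slices $(M_i,g_{i,s})$ and $\cX_s$ embed isometrically in a metric space $Z_s$ in which $\nu_{x_i;s}\to\nu_{x;s}$ weakly. Moreover, $\cN_{x_i}(\tau)$ stays bounded for each $\tau<T_\infty+\ft(x)$; see \cite[Theorem 2.10]{BamS} and \cite[Corollary 5.11]{BamE}.
\smallskip

\item[(B5)] \emph{Estimates for smooth flows} \cite[Theorems 11.1, 7.1 and 8.1]{BamE}. On a closed Ricci flow, let $\tau=\ft(x)-s>0$. Every $1$-Lipschitz function $f$ at time $s$ satisfies, for $1\leq p<\infty$,
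\begin{equation}\label{eq_poincare}
\Big\|f-\int f\,d\nu_{x;s}\Big\|_{L^p(\nu_{x;s})}\leq C(p)\sqrt{\tau}.
\end{equation}
If the flow exists on $[s-r^2,\ft(x)]$ and has scalar curvature at least $-A$ there, then at time $s$
\begin{equation}\label{eq_upper}
K(x;\cdot)\leq C\tau^{-n/2}e^{-\cN_x(\tau)},\qquad \mathrm{Vol}_{g_s}(B(z,r))\leq Cr^n,
\end{equation}
with $C$ depending only on $n$ and on upper bounds for $A\tau$ and $Ar^2$. The entropy $\cN_x(\tau)$ is nonincreasing in $\tau$ \cite[Proposition 5.2]{BamE}.
\end{enumerate}

To compare a point $y$ with a point $z$ at a time $s=\ft(z)\leq\ft(y)$, we set
\begin{equation}
\rho(y,z):=d_{W_1}(\nu_{y;s},\delta_z)=\int d_s(z,\cdot)\,d\nu_{y;s}.
\end{equation}
The function $\rho(y,\cdot)$ is $1$-Lipschitz on $\cX_s$, and
\begin{equation}\label{eq_diam}
d_s(z,z')\leq\rho(y,z)+\rho(y,z')\qquad\text{for } z,z'\in\cX_s.
\end{equation}
By (B1), whenever $\ft(y)\geq\ft(z)\geq\ft(w)=s$ we have
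\begin{equation}\label{eq_triangle}
|\rho(y,w)-\rho(z,w)|\leq d_{W_1}(\nu_{y;s},\nu_{z;s})\leq\rho(y,z),
\end{equation}
and also
\begin{equation}\label{eq_var}
\int\rho(y,\cdot)^2\,d\nu_{y;s}\leq C(n)(\ft(y)-s).
\end{equation}

The next lemma transfers (B5) to the limit. It is the only place where the approximating flows appear.

\begin{lemma}[heat kernel estimates]\label{lem_hk}
Let $x\in\cX_t$.
\begin{enumerate}
\item[(a)] For all $s<t$ and $p\geq2$ we have $\int\rho(x,\cdot)^p\,d\nu_{x;s}\leq C(n,p)(t-s)^{p/2}$.
\item[(b)] For each compact interval $J\subset(-T_\infty,t)$ there is $C<\infty$ such that, for almost every $s\in J$, all Borel sets $B\subseteq\cX_s$ satisfy $\nu_{x;s}(B)\leq C(\diam B)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_i$ as in (B4), and call $s$ good if the convergence stated there holds at time $s$.

(a) We first show \eqref{eq_poincare} for bounded $1$-Lipschitz functions $f$ on $\cX_s$. If $s$ is good, extend $f$ to a bounded $1$-Lipschitz function on $Z_s$ and pass to the limit. For general $s$, let $v$ be the heat flow of $f$, take a good time $s'\in(s,t)$, and consider the measure $d\nu_{y;s}(z)\,d\nu_{x;s'}(y)$. With respect to it, $v(y)-v(x)$ has $L^p$-norm at most $C(p)\sqrt{t-s}$, since $v$ is $1$-Lipschitz on $\cX_{s'}$. The difference $|f(z)-v(y)|$ is uniformly bounded and at most $\rho(y,z)$, so its $L^p$-norm tends to zero as $s'\searrow s$, by \eqref{eq_var}. This proves \eqref{eq_poincare} for all $s$. Now take $f=\min\{\rho(x,\cdot),N\}$, bound its mean by \eqref{eq_var}, and let $N\to\infty$.

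(b) By the maximum principle, the scalar curvature of $g_{i,s}$ is at least $-n/(2(s+T_i))$. So \eqref{eq_upper} and the entropy bound in (B4) give $\nu_{x_i;s}(B)\leq C(\diam B)^n$ for $s\in J$ and large $i$, first for sets of small diameter, and then for all sets because the total mass is one. For good $s$ and $B\subseteq\cX_s$, apply this to the part of $M_i$ in the open $\eps$-neighborhood of $B$ in $Z_s$. Let $i\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Proof of the avoidance theorem}

Fix $x\in\cX_t$ and put $T_x=T_\infty+t$.

\begin{definition}[Brownian motion, {\cite[Section 3.2]{CH}}]
\emph{Brownian motion} from $x$ is the Markov process $X_\tau\in\cX_{t-\tau}$, $\tau\in[0,T_x)$, with $X_0=x$, such that for $\sigma<\tau$ the law of $X_\tau$ given the past up to time $\sigma$ is $\nu_{X_\sigma;t-\tau}$.
\end{definition}

\begin{proposition}[H\"older continuity]\label{prop_holder}
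Brownian motion has a version with the following property. For all $\alpha\in(0,1/2)$ and $T<T_x$ there is an almost surely finite random variable $\Lambda$ such that
\begin{equation}\label{eq_holder}
\rho(X_\sigma,X_\tau)\leq\Lambda(\tau-\sigma)^\alpha\qquad\text{for all } 0\leq\sigma<\tau\leq T.
\end{equation}
In particular, its paths are continuous in the natural topology.
\end{proposition}

\begin{proof}
Choose $p$ with $p(1/2-\alpha)>1$. By Lemma \ref{lem_hk} (heat kernel estimates), the sum of $\rho(X_\sigma,X_\tau)^p(\tau-\sigma)^{-\alpha p}$ over all dyadic intervals $[\sigma,\tau]\subseteq[0,T]$ has expectation at most
\[
CT\sum_{2^{-m}\leq T}2^{m(1-p(1/2-\alpha))}<\infty.
\]
So almost surely its terms are uniformly bounded. Any interval with dyadic rational endpoints splits into dyadic intervals, at most two of each length. Together with \eqref{eq_triangle} this gives \eqref{eq_holder} for dyadic rational $\sigma$ and $\tau$.

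Now let $\tau\in(0,T]$ be arbitrary, and let $\sigma\nearrow\tau$ through dyadic rationals. By \eqref{eq_triangle} the measures $\nu_{X_\sigma;t-\tau}$ are $d_{W_1}$-Cauchy, and by (B1) their variances tend to zero. As $\cX_{t-\tau}$ is complete, they converge to a Dirac mass. Thus there is a unique $\hat X_\tau\in\cX_{t-\tau}$ with $\rho(X_\sigma,\hat X_\tau)\to0$. By \eqref{eq_var} we also have $\rho(X_\sigma,X_\tau)\to0$ in probability, so $\hat X_\tau=X_\tau$ almost surely by \eqref{eq_diam}. We replace $X$ by $\hat X$, which does not depend on $\alpha$ or $T$. Using \eqref{eq_triangle}, the estimate \eqref{eq_holder} extends first to all $\tau$ and then to all $\sigma$.

Finally, \eqref{eq_triangle} and \eqref{eq_holder} show that, for each small $r>0$, we have $X_\sigma\in P^*(X_\tau;r)$ once $|\sigma-\tau|$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_avoid}]
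Fix $0<a<T<T'<T_x$ and $L<\infty$. Let $\Lambda$ be the constant in \eqref{eq_holder} for the interval $[0,T']$ and the exponent $\alpha=\frac{n-1}{2n}$. It suffices to show that the event
\[
\mathcal{A}=\{\Lambda\leq L,\ \text{and } X_\tau\in\cS\text{ for some }\tau\in[a,T]\}
\]
has probability zero.

Cover $\cS\cap\cX_{[t-T,t-a]}$ by balls $P^*(q_j;r_j)$ as in (B3), each of which meets this set. We may assume $r_j\leq1$ and $3r_j^2\leq T'-T$. Then the interval $[\ft(q_j)-2r_j^2,\ft(q_j)-r_j^2]$ lies in $J=[t-T',t-a]$. Pick a time $s_j=t-\tau_j$ in this interval at which Lemma \ref{lem_hk}(b) applies.

Suppose that $\Lambda\leq L$ and $X_\tau\in P^*(q_j;r_j)$ for some $\tau$. Then $0\leq\tau_j-\tau\leq3r_j^2$, and (B1) and \eqref{eq_holder} give
\[
\rho(q_j,X_{\tau_j})\leq d_{W_1}(\nu_{q_j;s_j},\nu_{X_\tau;s_j})+\rho(X_\tau,X_{\tau_j})\leq r_j+L(3r_j^2)^\alpha.
\]
Hence $X_{\tau_j}$ lies in the deterministic set
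\[
B_j=\{z\in\cX_{s_j}:\rho(q_j,z)\leq(1+3L)r_j^{2\alpha}\},
\]
which has diameter at most $(2+6L)r_j^{2\alpha}$ by \eqref{eq_diam}. Since $2\alpha n=n-1$, we conclude that
\begin{equation}
\PP_x[\mathcal{A}]\leq\sum_j\nu_{x;s_j}(B_j)\leq C(2+6L)^n\sum_jr_j^{n-1}.
\end{equation}
The constant $C$ does not depend on the cover, so the right hand side can be made arbitrarily small.
\end{proof}

\section{Ricci limit flows are weak solutions}\label{sec_weak}

\subsection{Stochastic parallel transport}

Let $x\in\cR_t$. By Theorem \ref{thm_avoid} (avoidance of the singular set), $X$ is a continuous process in the manifold $\cR$, and $\nu_{x;s}(\cR_s)=1$ for all $s$. For $\varphi\in C_c^\infty(\cR)$, the conjugate heat equation gives $\frac{d}{ds}\int\varphi\,d\nu_{x;s}=\int\Box\varphi\,d\nu_{x;s}$. Integrating, and using the continuity of $X$ at $\tau=0$, we get
\begin{equation}\label{eq_dynkin}
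\varphi(x)-\int\varphi\,d\nu_{x;s}=\int_s^{t}\!\int\Box\varphi\,d\nu_{x;s'}\,ds'.
\end{equation}
By the Markov property, $X$ is therefore a diffusion with generator $\Delta-\partial_\ft$.

The following construction is that of \cite[Section 3]{HN} and \cite[Section 3.2]{CH}. Extend the Levi-Civita connections of the slices to a metric connection on spatial vector fields by $\nabla_\ft Y=[\partial_\ft,Y]-\mathrm{Rc}(Y)$. On the bundle $\pi:\mathcal{F}\to\cR$ of orthonormal spatial frames, let $D_\ft$ be the horizontal lift of $\partial_\ft$, and let $H_1,\ldots,H_n$ be the canonical horizontal vector fields. Let $U$ be the maximal solution of
\begin{equation}\label{eq_sde}
dU_\tau=-D_\ft(U_\tau)\,d\tau+\sum_{i=1}^nH_i(U_\tau)\circ dW^i_\tau,\qquad U_0\in\mathcal{F}_x,
\end{equation}
where $W$ is Euclidean Brownian motion with $dW^i_\tau\, dW^j_\tau=2\delta_{ij}\,d\tau$.

Then $\pi(U)$ is also a diffusion with generator $\Delta-\partial_\ft$, and it has the same lifetime as $U$ because the fibres are compact. The law of a diffusion with a given smooth generator and starting point is unique, lifetime included \cite[Theorem 1.3.6]{Hsu}. Hence $U$ exists on all of $[0,T_x)$, and we may take $X=\pi(U)$.

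\begin{definition}[stochastic parallel transport]
We write $P_\tau=U_0U_\tau^{-1}$. This is an isometry from $T_{X_\tau}\cR_{t-\tau}$ to $T_x\cR_t$, and it is independent of the initial frame.
\end{definition}

For every smooth spatial vector field $Y$, It\^o's formula for \eqref{eq_sde} reads
\begin{equation}\label{eq_ito}
d\big(P_\tau Y(X_\tau)\big)=P_\tau(\Delta Y-\nabla_\ft Y)(X_\tau)\,d\tau+d(\text{local martingale}).
\end{equation}

\subsection{The gradient formula on path space}

A \emph{cylinder function} is a function $F(X)=f(X_{\tau_1},\ldots,X_{\tau_k})$, where $0\leq\tau_1<\ldots<\tau_k<T_x$ and $f$ is a bounded Lipschitz function on $\prod_i\cX_{t-\tau_i}$. This includes the compactly supported Lipschitz functions used in \cite{CH}. Its \emph{parallel gradient} is
\begin{equation}
\nabla^\parallel F=\sum_{i=1}^kP_{\tau_i}\nabla^{(i)}f(X_{\tau_1},\ldots,X_{\tau_k}),
\end{equation}
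where $\nabla^{(i)}$ is the gradient in the $i$-th variable.

The law of the process at positive times has a density. So by Rademacher's theorem the terms with $\tau_i>0$ are defined $\PP_x$-almost surely, for every $x\in\cR_t$. If $\tau_1=0$, the first term involves the derivative of $f$ at $x$ itself. In that case \eqref{eq_grad} and \eqref{eq_formula} presuppose that this derivative exists $\PP_x$-almost surely. By Fubini's theorem this is so for almost every $x\in\cR_t$.

\begin{proposition}[one-point formula]\label{prop_one}
Let $x\in\cR_t$ and $s=t-\tau_1<t$. If $v$ is the heat flow of a bounded Lipschitz function $f$ on $\cX_s$, then
\[
\nabla v(x)=\EE_x\big[P_{\tau_1}\nabla f(X_{\tau_1})\big].
\]
\end{proposition}

\begin{proof}
On $\cR_{>s}$ the heat equation and the Ricci flow equation give $\nabla_\ft\nabla v=\Delta\nabla v$. By \eqref{eq_ito}, the process $P_\tau\nabla v(X_\tau)$ is a local martingale on $[0,\tau_1)$. By (B1) it is bounded by the Lipschitz constant of $f$, so it is a martingale. Thus
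\begin{equation}\label{eq_mart}
\nabla v(x)=\EE_x\big[P_\tau\nabla v(X_\tau)\big]\qquad\text{for }\tau<\tau_1.
\end{equation}

It remains to let $\tau\nearrow\tau_1$, which is a matter of local regularity. By \eqref{eq_dynkin}, $\nu_{y;s}\to\delta_z$ weakly as $y\to z\in\cR_s$ from later times, so $v$ is continuous up to $\cR_s$. In a product chart $\Omega\times[s,s+\delta]$, take $\chi\in C_c^\infty(\Omega)$. Then $\Box(\chi v)$ is bounded and $\chi v$ has initial value $\chi f\in H^1_0(\Omega)$. By standard linear theory \cite[Chapter III, \S6]{LSU}, $\chi v$ is continuous in time with values in $H^1$. Hence $\nabla v(\cdot,s')\to\nabla f$ in $L^2_{\mathrm{loc}}$ as $s'\searrow s$.

Let $\xi$ be a continuous, compactly supported spatial vector field on $\cR$. Since $K(x;\cdot)$ is continuous and has mass one on each slice, and $\nabla v$ is bounded, it follows that
\[
\EE_x|\nabla v-\xi|(X_\tau)\to\EE_x|\nabla f-\xi|(X_{\tau_1})\qquad\text{as }\tau\nearrow\tau_1.
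\]
Also $P_\tau\xi(X_\tau)\to P_{\tau_1}\xi(X_{\tau_1})$ boundedly. Therefore \eqref{eq_mart} yields
\[
\big|\nabla v(x)-\EE_x[P_{\tau_1}\nabla f(X_{\tau_1})]\big|\leq2\int|\nabla f-\xi|\,d\nu_{x;s},
\]
and the right hand side is as small as we like for suitable $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $f$ be $L$-Lipschitz in each variable, and set $u(y)=\EE_y[F]$ for $y\in\cX_t$. We show by induction on $k$, for all $t<0$ at once, that $u$ is $kL$-Lipschitz and that \eqref{eq_formula} holds. For $k=0$ the function $F$ is constant and there is nothing to prove.

Suppose first that $\tau_1=0$. Then $u(y)=G(y,y)$, where
\[
G(y,z)=\EE_z\big[f(y,X_{\tau_2},\ldots,X_{\tau_k})\big].
\]
The function $G$ is $L$-Lipschitz in $y$, and by induction it is $(k-1)L$-Lipschitz in $z$. So $u$ is $kL$-Lipschitz. By dominated convergence, $G(\cdot,x)$ is differentiable at $x$ with gradient $\EE_x[\nabla^{(1)}f]$. By induction, the gradient of $G(x,\cdot)$ at $x$ is $\EE_x[\sum_{i\geq2}P_{\tau_i}\nabla^{(i)}f]$. The mixed difference $G(y,y)-G(x,y)-G(y,x)+G(x,x)$ vanishes if $k=1$, and otherwise its absolute value is at most
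\[
L\,d_t(x,y)\int_{\cR_{t-\tau_2}}|K(y;\cdot)-K(x;\cdot)|\,d\mathrm{Vol}.
\]
This is $o(d_t(x,y))$ as $y\to x$, by the continuity of $K$ and Scheff\'e's lemma. So $\nabla u(x)$ is the sum of the two gradients, which is \eqref{eq_formula}.

Suppose now that $\tau_1>0$. Consider $F'(X)=f(X_0,X_{\tau_2-\tau_1},\ldots,X_{\tau_k-\tau_1})$ on paths starting in $\cX_{t-\tau_1}$, and set $u'(y)=\EE_y[F']$. By the first case, $u'$ is $kL$-Lipschitz and $\nabla u'(y)=\EE_y[\nabla^\parallel F']$ for almost every $y\in\cR_{t-\tau_1}$. By the Markov property, $u$ is the heat flow of $u'$ at time $t$, so it is $kL$-Lipschitz by (B1). Finally, Proposition \ref{prop_one} (one-point formula) and the Markov property of $U$ give
\[
\nabla u(x)=\EE_x\Big[P_{\tau_1}\,\EE_{X_{\tau_1}}\big[\nabla^\parallel F'\big]\Big]=\EE_x\big[\nabla^\parallel F\big].
\]
This completes the induction. Taking norms gives \eqref{eq_grad}, and since $\cR$ has full measure, $\cX$ is a weak solution.
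\end{proof}

\end{document}
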